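\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Reactive incompressible multicomponent flows]{Reactive incompressible multicomponent flows: well-posedness, stability and breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong solutions for isothermal fluid mixtures whose partial mass densities obey a volume constraint. Bothe and Druet solved this system for short times, and near stationary states on prescribed finite intervals, for sources that neither depend on the pressure nor produce volume. We prove local well-posedness for volume-changing reactions, with a weaker continuation criterion. For mobilities that degenerate in the dilute limit, we show that a bound in the $L^s$ state space keeps the density away from its thresholds if $s\ge4$, and that this range is optimal. For potential forces of any size, data of small relative energy give solutions that exist for all times and converge exponentially to equilibrium. Finally, we construct an admissible free energy for which a smooth unforced binary flow breaks down in finite time.
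\end{abstract}
\maketitle

\section{Diffusion and reactions in an incompressible mixture}

This paper concerns isothermal mixtures of $N\ge2$ species that share one velocity and whose average volume does not respond to pressure. The model comes from \cite{BDr}, and the theory of its strong solutions was begun by Bothe and Druet in \cite{BD}. We are given specific volumes $\bar V\in\R^N_+=]0,\infty[^N$, not parallel to $1^N=(1,\dots,1)$, and the vector of partial mass densities is confined to
\[
S:=\{\rho\in\R^N_+ : \bar V\cdot\rho=1\}.
\]
The total density $\varrho=1^N\cdot\rho$ therefore lies in $I=]\varrho_{\min},\varrho_{\max}[$, where $\varrho_{\min}=1/\max_i\bar V_i$ and $\varrho_{\max}=1/\min_i\bar V_i$. We call these two numbers the thresholds.

\textbf{Bulk.} The densities, the velocity $v$ and the pressure $p$ satisfy
\begin{align}
\partial_t\rho_i+\divv(\rho_iv+J^i)&=r_i(\rho,p),\qquad i=1,\dots,N,\label{mass}\\
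\partial_t(\varrho v)+\divv(\varrho v\otimes v)-\cL v+\nabla p&=\rho\cdot b=\textstyle\sum_i\rho_ib^i,\label{mom}\\
J=-M(\rho)(\nabla\mu-b),\qquad \mu&=p\,\bar V+\nabla_\rho k(\rho).\label{closure}
\end{align}
Here $\cL v=\divv\mathbb S$ and $\mathbb S=\eta(\nabla v+\nabla v^{\sf T})+\lambda\divv v\,\mathrm{Id}$, with constants $\eta>0$ and $3\lambda+2\eta\ge0$. The standard free energy is that of an ideal mixture with molecular masses $m_i$,
\begin{equation}\label{ideal}
k(\rho)=\sum_i\mu_i^{\rm ref}\rho_i+k_B\theta\sum_in_i\ln\frac{n_i}{n_1+\dots+n_N},\qquad n_i=\rho_i/m_i .
\end{equation}

\textbf{Reactions.} Thermodynamically consistent rates are driven by the chemical potentials. Our model case is a finite, possibly empty, sum
\begin{equation}\label{react}
r=-\sum_j\ell_j(\rho)\,\Phi_j(\gamma^j\cdot\mu)\,\gamma^j ,
\end{equation}
where $\gamma^j\in\{1^N\}^\perp$, the functions $\ell_j>0$ and $\Phi_j$ are $C^1$, $\Phi_j(0)=0$ and $\Phi_j'>0$. Exponential functions $\Phi_j$ give laws of mass-action type. If some $\gamma^j\cdot\bar V\ne0$, then $r$ depends on $p$ and produces volume.

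\textbf{Boundary and initial conditions.} We work in $Q_T=\Omega\times]0,T[$ with $\Omega\subset\R^3$ and outer normal $\nu$, and impose
\begin{equation}\label{bc}
v=0,\quad \nu\cdot J^i=0\ \text{ on }\partial\Omega,\qquad (\rho,v)|_{t=0}=(\rho^0,v^0).
\end{equation}

\section{State of the art and main results}

\subsection{Earlier work and the method}

The paper \cite{BD} has three main results, set in $L^s$ with $s>3$. (We use the numbering of its arXiv version.) Its Theorem 2.1 gives short-time well-posedness for $r=r(\rho)$ with $\bar V\cdot r=0$, and reactions of the form \eqref{react} that change the volume are left open. The solution continues as long as $\varrho$ avoids the thresholds and certain H\"older and Lebesgue norms are finite. Its Theorem 2.2 shows, for $s>5$, ideal mixtures and degenerate mobilities, that a bound in the state space suffices for continuation. Its Theorem 2.3 gives existence near a stationary state on a given finite interval, for $r=0$ and data of higher regularity. The admissible distance to that state depends on the interval.

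To our knowledge these are still the best results on strong solutions of this system. Weak solutions are constructed in \cite{FLM,Dru21}, the low Mach number limit is studied in \cite{Dru23}, and \cite{BJL} analyses a numerical scheme. Stability results for related models concern reaction--diffusion systems without flow \cite{HMPW} and compressible binary flows near a constant state \cite{PSZ}. The recent large-data result \cite{Bo26} treats a class of Maxwell--Stefan systems at rest.

We take from \cite{BD} the change of variables and the elimination of the elliptic unknown from the parabolic equations. Several other ideas come from the theory of the compressible Navier--Stokes equations: continuation in terms of $\int\|\nabla v\|_\infty dt$ \cite{HX}, smallness in energy only \cite{HLX}, maximal regularity in Lagrangian coordinates \cite{ES,PSZ}, and the correction of the energy by the Bogovskii operator (\cite{FZZ}, and \cite{SX} for large potential forces). The exponent $4$ below comes from a level-set iteration in the manner of De Giorgi. Our singular solution differs from the implosions of \cite{MRRS} in that its density stays bounded. It is obtained by building the pressure law scale by scale.

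\subsection{Main results}

Fix $s>3$. We write $\|\cdot\|_l$ and $\|\cdot\|_{j,l}$ for the norms of $L^l(\Omega)$ and $W^{j,l}(\Omega)$. We put $W^{j,0}_s(Q_T)=L^s(0,T;W^{j,s})$ and $W^{2,1}_s(Q_T)=W^{2,0}_s(Q_T)\cap W^{1,s}(0,T;L^s)$, and $\cP$ is the orthogonal projection onto $\{1^N\}^\perp$. The following assumptions hold throughout.
\begin{enumerate}[(a)]
\item $\Omega$ is a bounded domain of class $C^2$.
\item $M\in C^1(\R^N_+)$ is symmetric and positive semi-definite with kernel $\spann\{1^N\}$.
\item $k\in C^3(\R^N_+)$ is convex and positively homogeneous of degree one, $\ker D^2k(\rho)=\spann\{\rho\}$, and $|\nabla_\rho k|\to\infty$ at the relative boundary of $S$. (The kernel condition is also used in \cite[Appendix A]{BD}.)
\item $r\in C^1(S\times\R;\{1^N\}^\perp)$ satisfies one of the following:
\begin{itemize}
\item[(R0)] $r=r(\rho)$ and $\bar V\cdot r=0$;
\item[(R1)] $\partial_p(\bar V\cdot r)<0$, and for each compact subset of $S$ there is $p_*$ such that $\bar V\cdot r(\rho,p_*)\le0\le\bar V\cdot r(\rho,-p_*)$ on it.
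\end{itemize}
\item $b=\nabla\phi+b^\circ$ with $\phi\in W^{2,s}(\Omega;\R^N)$. For every $T$, $b^\circ\in L^s(Q_T)$, $\cP b^\circ\in W^{1,0}_s(Q_T)$ and $\nu\cdot\cP b^\circ=0$ on $\partial\Omega$. In case (R1), also $\cP b^\circ\in L^\infty(0,T;L^s)$.
\end{enumerate}
The law \eqref{react} satisfies (R0) if all $\gamma^j\cdot\bar V=0$, and (R1) otherwise. The setting of \cite{BD} is (R0) with $\phi=0$ and $M\in C^2$.

Let the columns of $\Pi$ be an orthonormal basis of $\{1^N,\bar V\}^\perp$, and decompose vectors as $z=\Pi z'+z''\bar V+z'''1^N$. Put $q=\mu'$ and $\zeta=\mu''$; for $N=2$ there is no $q$. As recalled in Section \ref{sec:change}, $\rho$ is equivalent to $(\varrho,q)$, and $p=P(\varrho,q)+\zeta$. We call $u=(\varrho,q,v)$ the state, and set
\begin{gather*}
X=W^{1,s}(\Omega)\times W^{2-2/s}_s(\Omega;\R^{N-2})\times W^{2-2/s}_s(\Omega;\R^3),\\
\cU=\{u\in X:\ \varrho(\overline\Omega)\subset I,\ \ \partial_\nu(q-\phi')=0\text{ and }v=0\text{ on }\partial\Omega\},\\
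|u|_\cU=\|u\|_X+1/\dist(\varrho(\overline\Omega),\partial I).
\end{gather*}
A \emph{strong solution} on $[0,T]$ solves \eqref{mass}--\eqref{closure}, \eqref{bc} with $u\in C([0,T];\cU)$, $\partial_t\varrho\in C([0,T];L^s)$, $(q,v)\in W^{2,1}_s(Q_T)$ and $\zeta\in W^{2,0}_s(Q_T)$. This is the class of \cite{BD}. In case (R0) we normalise $\int_\Omega\zeta=0$.

\begin{theo}\label{LOCAL}
\begin{enumerate}[(1)]
\item Every $u_0\in\cU$ has a unique strong solution on a maximal interval $[0,T^*[$. If $T^*<\infty$, then $|u(t)|_\cU\to\infty$ as $t\nearrow T^*$.
\item A solution on $[0,T[$, $T<\infty$, extends beyond $T$ if
\begin{enumerate}[(i)]
\item $\varrho$ stays in a compact subset of $I$;
\item $q$ is uniformly continuous on $Q_T$, $\int_0^T(\|\nabla v\|_\infty+\|\nabla q\|_s^s)\,dt<\infty$, and in case {\rm(R1)} $p$ is bounded.
\end{enumerate}
\item Let $\bar u$ be a strong solution on $[0,T]$ and let $\Lambda>0$. There are $\eps,C>0$ such that, if $u_0\in\cU$, $\|u_0\|_X\le\Lambda$ and $\|u_0-\bar u(0)\|_2\le\eps$, then $T^*>T$ and $\sup_{t\le T}\|u-\bar u\|_2\le C\|u_0-\bar u(0)\|_2$.
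\end{enumerate}
\end{theo}

Condition (ii) is weaker than the one in \cite[Theorem 2.1]{BD}, which asks for H\"older continuity of $q$, for $\nabla q\in L^s(0,T;L^\infty)$ and $\nabla v\in L^1(0,T;C^\alpha)$, and for a further norm of $v$. Part (3) contains \cite[Theorem 2.3]{BD} and needs no additional regularity.

The next result settles for which $s$ a bound in the state space makes (i) superfluous. Put $A=\Pi^{\sf T}M\bar V$ and $d=\bar V\cdot M\bar V$, regarded as functions of $(\varrho,q)$. We assume that, locally uniformly in $q$ and for all $\varrho\in I$,
\begin{equation}\label{degen}
|A|+|d|+|A_q|+|d_q|\le C\dist(\varrho,\partial I),\qquad P_\varrho\ge c/\dist(\varrho,\partial I),\qquad |P_q|\le C .
\end{equation}
By \cite[Lemma B.1]{BD}, this holds under the hypotheses of \cite[Theorem 2.2]{BD}. These are that $k$ is given by \eqref{ideal}, and that $B_{ij}=M_{ij}/\rho_j$ and $\rho_l\partial_{\rho_l}B_{ij}$ are bounded.

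\begin{theo}\label{THRESH}
Assume {\rm(R0)}, \eqref{degen} and $s\ge4$. A solution on $[0,T[$, $T<\infty$, extends beyond $T$ if
\begin{equation}\label{statenorm}
\|(q,v)\|_{W^{2,1}_s(Q_T)}+\|\zeta\|_{W^{2,0}_s(Q_T)}<\infty .
\end{equation}
Conversely, let $N=2$, $r=0$, and let $k$ be given by \eqref{ideal}. Put $M_0=(1,-1)\otimes(1,-1)$. In each of the following cases there are smooth initial data and a force $b^1=b^2\in L^s$ such that $T=T^*<\infty$, although \eqref{statenorm} holds and $\varrho,v\in C^\infty(\overline{Q_T})$:
\begin{enumerate}[(1)]
\item $3<s<4$ and $M=\rho_1\rho_2M_0$, for which \eqref{degen} holds;
\item $s>3$ is arbitrary and $M=M_0$.
\end{enumerate}
\end{theo}

For the global theory, let $r$ be given by \eqref{react} and put $W=\spann\{\gamma^j\}$. A state with $v=0$, $J=0$ and $r=0$ can be stationary only if $b=\nabla\mu$ with $\mu\in W^\perp$. We therefore assume
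\begin{equation}\label{pot}
b=\nabla\phi,\qquad\phi\in W^{2,s}(\Omega;W^\perp),
\end{equation}
without restriction on the size of $\phi$. An \emph{equilibrium} is a state with $v=0$ and $\mu=\phi+c$, $c\in W^\perp$. Each $u_0\in\cU$ determines exactly one equilibrium state $u^\eq$ with $\int_\Omega(\rho^0-\rho^\eq)\in W$, and it depends continuously on $\int_\Omega\rho^0$ (Lemma \ref{equil}).

\begin{theo}\label{GLOBAL}
Assume \eqref{react} and \eqref{pot}.
\begin{enumerate}[(1)]
\item For every $\Lambda>0$ there are $\eps,\omega,C>0$ such that, if $|u_0|_\cU\le\Lambda$ and $\|u_0-u^\eq\|_2\le\eps$, then $T^*=\infty$ and
\[
\|u(t)-u^\eq\|_X\le Ce^{-\omega t}\|u_0-u^\eq\|_X\qquad\text{for all }t\ge0 .
\]
\item For arbitrary $u_0\in\cU$, either $|u(t)|_\cU\to\infty$ as $t\nearrow T^*\le\infty$, or $T^*=\infty$ and $u(t)\to u^\eq$ exponentially in $X$.
\end{enumerate}
\end{theo}

One would like to exclude the first alternative, at least in the absence of forces. Under (a)--(e) this is impossible.

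\begin{theo}\label{BLOW}
Let $N=2$, $M=M_0$, $r=0$ and $b=0$. There are a spherical shell $\Omega$, a function $k\in C^\infty(\R^2_+)$ satisfying {\rm(c)}, and smooth radial data $u_0\in\cU$ such that $T^*<\infty$ and $\sup_{Q_{T^*}}\varrho=\varrho_{\max}$.
\end{theo}

The function $k$ in this theorem is not explicit. We do not decide whether an unforced flow can break down when $k$ is ideal and $M$ is of Maxwell--Stefan type.

\subsection{Road map}

Section \ref{sec:change} contains the change of variables and the linear estimates. Theorem \ref{LOCAL} is proved in Sections \ref{sec:local} and \ref{sec:cont}. Theorems \ref{THRESH}, \ref{GLOBAL} and \ref{BLOW} are proved in Sections \ref{sec:thresh}, \ref{sec:global} and \ref{sec:blow}.

\section{Change of variables and linear estimates}\label{sec:change}

\subsection{The transformed system}

We use the following facts from \cite[Sections 3 and 4]{BD}. The function $f(\mu)=\sup_{\rho\in S}(\mu\cdot\rho-k(\rho))$ is convex and $C^3$ on $\R^N$. It satisfies $f(\mu+t\bar V)=f(\mu)+t$ and $\ker D^2f=\spann\{\bar V\}$. For $\rho\in S$, the second relation in \eqref{closure} is equivalent to $\rho=\nabla f(\mu)$, $p=f(\mu)$. The map $\rho\mapsto(\varrho,q)$ is a $C^2$ diffeomorphism from $S$ onto $I\times\R^{N-2}$, and
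\[
\mu=\Pi q+\zeta\bar V+\mathscr M(\varrho,q)1^N,\qquad p=P(\varrho,q)+\zeta,\qquad P_\varrho=\varrho\mathscr M_\varrho>0,
\]
with $\mathscr M,P\in C^2$. For $R(\varrho,q)=\Pi^{\sf T}\rho$, the matrix $R_q$ is symmetric and positive definite.

Put $\widetilde M=\Pi^{\sf T}M\Pi$, $Z'=\nabla q-b'$, $Z''=\nabla\zeta-b''$ and $Z=(Z',Z'')$. A dot denotes $\partial_t+v\cdot\nabla$. Multiplying \eqref{mass} by $1^N$, $\Pi^{\sf T}$ and $\bar V$ gives the equivalent system
\begin{align}
\dot\varrho+\varrho\divv v&=0,\label{E1}\\
R_q\dot q-\divv(\widetilde MZ'+AZ'')&=(\varrho R_\varrho-R)\divv v+\Pi^{\sf T}r,\label{E2}\\
\divv(v-A\cdot Z'-dZ'')&=\bar V\cdot r,\label{E3}\\
\varrho\dot v-\cL v+\nabla P+\nabla\zeta&=\rho\cdot b,\label{E4}
\end{align}
with $v=0$ and $\nu\cdot Z=0$ on $\partial\Omega$. By (b), the block matrix formed by $\widetilde M,A,d$ is positive definite. Hence so is $K=\widetilde M-A\otimes A/d$.

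With $e=A/d$ and $j=A\cdot Z'+dZ''$, the flux in \eqref{E2} equals $KZ'+e\otimes j$. Given \eqref{E3}, equation \eqref{E2} is therefore equivalent to
\begin{equation}\label{E2p}
\begin{split}
R_q\partial_tq-K\Delta q=F:={}&\nabla K\cdot Z'+\nabla e\cdot j-K\divv b'-R_q(v\cdot\nabla)q\\
&+(e+\varrho R_\varrho-R)\divv v+\Pi^{\sf T}r-e\,\bar V\cdot r .
\end{split}
\end{equation}
We write \eqref{E4} as $\varrho\partial_tv-\cL v=G$.

\subsection{Linear estimates}

For $w=q$, $v$ or $(q,v)$ define
\[
\|w\|_{\mathcal Y_T}=\|w\|_{W^{2,1}_s(Q_T)}+\sup_{t\le T}\|w\|_{W^{2-2/s}_s},\qquad
\|u\|_{\mathcal X_T}=\sup_{t\le T}\|\varrho\|_{1,s}+\|(q,v)\|_{\mathcal Y_T}.
\]
The supremum in the first norm is bounded by the $W^{2,1}_s$ norm and the norm of $w(0)$, with a constant independent of $T$. We use the Gagliardo--Nirenberg inequalities freely, in particular
\begin{equation}\label{GN}
\|w\|_{1,\infty}\le\delta\|w\|_{2,s}+C_\delta\|w\|_2,\qquad\|w\|_\infty\le\delta\|w\|_{1,s}+C_\delta\|w\|_2
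\end{equation}
and their multiplicative forms. We also use three standard results.

\textbf{(L1)} \cite{DHP}. Let $R_q,K$ be symmetric positive definite and $\varrho>0$, all continuous on $\overline{Q_T}$. Consider $R_q\partial_tw-K\Delta w=F$ with $\partial_\nu w=0$, or $\varrho\partial_tw-\cL w=F$ with $w=0$ on $\partial\Omega$. For compatible initial data there is a unique solution, and
\[
\|w\|_{\mathcal Y_t}\le C\big(\|w(0)\|_{W^{2-2/s}_s}+\|F\|_{L^s(Q_t)}\big)\qquad(t\le T).
\]
By perturbation, $C$ is uniform for coefficients in a compact subset of $C(\overline{Q_T})$.

\textbf{(L2)} \cite{Sol}. Let $v\in W^{2,1}_s(Q_T)$ vanish on $\partial\Omega$, and let $Y(\cdot,t)$ be its flow. For $\varrho_0\in W^{1,s}$, equation \eqref{E1} has a unique solution in $C([0,T];W^{1,s})$, namely
\begin{equation}\label{char}
\varrho(Y(x,t),t)=\varrho_0(x)\exp\Big(-\int_0^t\divv v(Y(x,\tau),\tau)\,d\tau\Big).
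\end{equation}
For $l=2,s$ it satisfies $\frac d{dt}\|\nabla\varrho\|_l\le C\|\nabla v\|_\infty\|\nabla\varrho\|_l+C\|\varrho\|_\infty\|v\|_{2,l}$.

\textbf{(L3)} Let $d\in C(\overline\Omega)$ be positive, and let $-\divv(d\nabla w-\Gamma)=g$ with $\nu\cdot(d\nabla w-\Gamma)=0$. Then $\|\nabla w\|_l\le C(\|\Gamma\|_l+\|g\|_l)$ for $2\le l<\infty$, where $C$ depends on $d$ through its bounds and its modulus of continuity. If $d\in W^{1,s}$, then also $\|\nabla w\|_{1,s}\le C(\|\Gamma\|_{1,s}+\|g\|_s)$.

The reactions make \eqref{E3} nonlinear in $\zeta$. The next lemma solves it at a fixed time.

\begin{lemma}\label{zeta}
Let $|u|_\cU\le\Lambda$ and $q\in W^{2,s}$. In case {\rm(R1)} let $\|\cP b\|_s\le\Lambda$. Then \eqref{E3} with $\nu\cdot Z''=0$ has a unique solution $\zeta\in W^{2,s}$, and with $C=C(\Lambda)$
\[
\|r\|_\infty\le C,\qquad\|\zeta\|_{1,s}\le C(1+\|\cP b\|_s),\qquad\|\zeta\|_{2,s}\le C(1+\|q\|_{2,s}+\|\cP b\|_{1,s}).
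\]
In case {\rm(R1)}, $\|p\|_\infty$ is bounded in terms of $\|q\|_{1,s}$, $\|v\|_s$, $\|\cP b\|_s$, and the range and modulus of continuity of $\rho$.
\end{lemma}

\begin{proof}
With $\Gamma=v-A\cdot Z'+db''$, the problem reads
\[
-\divv(d\nabla\zeta-\Gamma)=\bar V\cdot r(\rho,P+\zeta),\qquad\nu\cdot(d\nabla\zeta-\Gamma)=0 .
\]
Let $w$ be the solution with mean zero for vanishing right-hand side. By (L3), $\|w\|_\infty\le C\|\Gamma\|_s$. In case (R0), $\zeta=w$. In case (R1), the functions $w\pm(p_*+\|w\|_\infty+\|P\|_\infty)$ are a supersolution and a subsolution. Monotone iteration gives a solution between them, which is unique because $\partial_p(\bar V\cdot r)<0$. Thus $r$ is bounded in both cases. The other estimates follow from (L3), since $W^{1,s}$ is an algebra.
\end{proof}

\section{Short-time well-posedness}\label{sec:local}

\begin{prop}\label{exist}
For all $\Lambda,T_0$ there are $\tau,\Lambda'>0$ with the following property. If $t_0\le T_0$ and $|u_0|_\cU\le\Lambda$, there is a strong solution on $[t_0,t_0+\tau]$ with $u(t_0)=u_0$ and $|u(t)|_\cU\le\Lambda'$. If $b$ does not depend on time, then $\tau$ and $\Lambda'$ do not depend on $T_0$.
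\end{prop}

\begin{proof}
Shift $t_0$ to $0$. Let $\mathcal B$ be the set of pairs $(q^*,v^*)$ that satisfy the initial and boundary conditions and $\|(q^*,v^*)\|_{\mathcal Y_\tau}\le\Lambda_1$. It is convex and compact in $L^s(Q_\tau)$.

For $(q^*,v^*)\in\mathcal B$, let $\varrho^*$ solve \eqref{E1}. We have $\int_0^\tau\|v^*\|_{2,s}\le\tau^{1-1/s}\Lambda_1$. By (L2) and interpolation, $\varrho^*$ is bounded in $W^{1,s}$, and $\|(\varrho^*-\varrho_0,q^*-q_0)\|_{L^\infty(Q_\tau)}\to0$ as $\tau\to0$, uniformly on $\mathcal B$. For small $\tau$, Lemma \ref{zeta} therefore defines $\zeta^*$.

Let stars denote evaluation at these functions, and let a superscript $0$ denote evaluation at $u_0$. Define $(q,v)$ by the initial and boundary conditions and
\begin{align*}
R_q^0\partial_tq-K^0\Delta q&=F^*+(R_q^0-R_q^*)\partial_tq^*-(K^0-K^*)\Delta q^*,\\
\varrho_0\partial_tv-\cL v&=G^*+(\varrho_0-\varrho^*)\partial_tv^* .
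\end{align*}
By \eqref{GN} and Lemma \ref{zeta}, with constants that depend on $\Lambda_1$,
\[
\|F^*\|_s+\|G^*\|_s\le C(1+\|Z^*\|_\infty+\|\cP b\|_{1,s}+\|b\|_s)\le\delta\|q^*\|_{2,s}+C_\delta(1+\|\cP b\|_{1,s}+\|b\|_s).
\]
Hence both right-hand sides tend to zero in $L^s(Q_\tau)$ as $\tau\to0$, uniformly on $\mathcal B$ and in $t_0$. Apply (L1) to $q-\phi'$ and to $v$. Its constant depends only on $\Lambda$, because $W^{1,s}$ embeds compactly into $C(\overline\Omega)$. Choosing first $\Lambda_1$ and then $\tau$, we find that $\mathcal B$ is nonempty and is mapped into itself.

To prove continuity, take a sequence in $\mathcal B$ that converges in $L^s(Q_\tau)$. It converges weakly in $W^{2,1}_s$, and strongly in $C([0,\tau];W^{1,s})\cap L^s(0,\tau;W^{1,\infty})$. The densities converge uniformly, and their gradients converge weakly. Testing the difference of two equations \eqref{E3} shows that the functions $\zeta^*$ converge in $L^s(0,\tau;W^{1,2})$, hence by \eqref{GN} in $L^s(0,\tau;W^{1,\infty})$. So the right-hand sides converge weakly in $L^s(Q_\tau)$, and the images converge in $L^s(Q_\tau)$. Schauder's theorem gives a fixed point, which solves \eqref{E1}--\eqref{E4}.
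\end{proof}

\begin{lemma}\label{stab}
Let $u_1,u_2$ be strong solutions on $[0,t]$, $t\le T$, with $\|u_i\|_{\mathcal X_t}+\sup|u_i|_\cU\le\Lambda$. Then $\sup_{[0,t]}\|u_1-u_2\|_2\le C(\Lambda,T)\|u_1(0)-u_2(0)\|_2$.
\end{lemma}

\begin{proof}
Let $\sigma,y,\chi,w$ be the differences of $\varrho,q,\zeta,v$, and put $D=|\sigma|+|y|+|w|$. From $\partial_t\sigma+\divv(\sigma v_1)=-\divv(\varrho_2w)$ and $\|w\cdot\nabla\varrho_2\|_2\le\|w\|_6\|\nabla\varrho_2\|_3$ we get
\[
\tfrac d{dt}\|\sigma\|_2^2\le C\|\nabla v_1\|_\infty\|\sigma\|_2^2+C\|\sigma\|_2\|w\|_{1,2}.
\]
Test the differences of \eqref{E2}, \eqref{E3}, \eqref{E4} with $y,\chi,w$ and add. The terms $\int\chi\divv w$ and $\int w\cdot\nabla\chi$ cancel, and the term with $\nabla P$ is integrated by parts.

In case (R0) the reactions contribute at most $CD|y|$. In case (R1) the pressures are bounded, so the reactions contribute at most $CD(|y|+|\chi|)-c\chi^2\le CD^2$. The block matrix of mobilities is positive definite, and we obtain
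\begin{multline*}
\frac d{dt}\int_\Omega(R_{q,1}y\cdot y+\varrho_1|w|^2)+c\|\nabla(y,\chi,w)\|_2^2\\
\le C\|D\|_2^2+C\int_\Omega H_1D(|y|+|w|)+C\int_\Omega H_2D|\nabla(y,\chi,w)|,
\end{multline*}
where $H_1=1+|b|+\sum_i(|\partial_tu_i|+|\nabla q_i|+|\nabla v_i|)$ and $H_2=1+|Z_2|$. The last two terms are at most
\[
C\|H_1\|_3\|D\|_2\|(y,w)\|_{1,2}+C\|H_2\|_\infty\|D\|_2\|\nabla(y,\chi,w)\|_2 .
\]
Both $\|H_1\|_3$ and $\|H_2\|_\infty$ are bounded in $L^s(0,t)$. The inequalities of Young and Gronwall finish the proof.
\end{proof}

The two statements prove Theorem \ref{LOCAL}(1). Indeed, if $|u(t_n)|_\cU$ were bounded for some $t_n\nearrow T^*<\infty$, Proposition \ref{exist} would extend the solution.

\section{The continuation criterion}\label{sec:cont}

\begin{prop}\label{apriori}
Let $u$ be a strong solution on $[0,t]$, $t\le T$. Then $\|u\|_{\mathcal X_t}$ is bounded in terms of the following quantities: $T$, $b$, $\|u_0\|_X$, a compact subset of $S$ containing the values of $\rho$, a modulus of continuity of $\rho$ on $Q_t$, the integral $\int_0^t(\|\nabla v\|_\infty+\|\nabla q\|_s^s)$, and in case {\rm(R1)} $\sup|p|$.
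\end{prop}

\begin{proof}
The reaction term is bounded. Put $g=1+\|\nabla q\|_s+\|b\|_s\in L^s(0,t)$. By (L3) and \eqref{E4},
\begin{equation}\label{momb}
\|\varrho\dot v-\cL v\|_l\le C(g+\|\nabla\varrho\|_l+\|v\|_l),\qquad l=2,s .
\end{equation}

\textbf{Step 1}: A bound for $v$ in $W^{1,2}$. Since $(v\cdot\nabla)v$ vanishes on $\partial\Omega$, two integrations by parts give $|\int\cL v\cdot(v\cdot\nabla)v|\le C\int|\nabla v|^3$. Test \eqref{E4} with $\dot v$, and use $\|v\|_{2,2}\le C\|\cL v\|_2$ in (L2). For $V=\int\mathbb S:\nabla v+\|\nabla\varrho\|_2^2$ this yields
\[
V'+c\|\dot v\|_2^2\le C(1+\|\nabla v\|_\infty)V+Cg^2 .
\]
Hence $\|v\|_6\le C$.

\textbf{Step 2}: The bounds for $v$ and $\varrho$. Interpolation between $L^6$ and $W^{2,s}$ gives
\[
\|(v\cdot\nabla)v\|_s\le\|v\|_{2s}\|\nabla v\|_{2s}\le C\|v\|_{2,s}^{(4s-6)/(5s-6)}\le\delta\|v\|_{2,s}+C_\delta .
\]
By (L1) and \eqref{momb}, $\|v\|_{\mathcal Y_\tau}^s\le C+C\int_0^\tau\|\nabla\varrho\|_s^s$ for $\tau\le t$. By (L2), $\|\nabla\varrho(\tau)\|_s\le C(1+\|v\|_{\mathcal Y_\tau})$. Gronwall's inequality bounds both quantities.

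\textbf{Step 3}: The bound for $q$. Put $h=1+\|\cP b\|_{1,s}\in L^s(0,t)$ and $\Xi=\|(|\nabla\varrho|+|\nabla q|)|Z|\|_s$. From \eqref{E2p}, and from \eqref{E3} solved for $\Delta\zeta$,
\begin{equation}\label{Fb}
\|F\|_s\le C(\Xi+h+\|\nabla q\|_s),\qquad\|\nabla\zeta\|_{1,s}\le C(\Xi+h+\|q\|_{2,s}).
\end{equation}
Since $\|\nabla\zeta\|_s\le C(h+\|\nabla q\|_s)$, \eqref{GN} gives
\[
\||\nabla\varrho||Z|\|_s\le\delta(\|q\|_{2,s}+\|\nabla\zeta\|_{1,s})+C_\delta(h+\|\nabla q\|_s).
\]
Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ solves the conormal problem $\divv(d\nabla\zeta_1+A\cdot\nabla q)=0$. By (L3), $\|\nabla\zeta_1\|_{2s}\le C\|\nabla q\|_{2s}$, and $\|\nabla\zeta_2\|_l\le C_lh$ for every finite $l$. As $W^{2-2/s}_s\subset W^{1,s_1}$ for some $s_1>s$, we get
\[
\||\nabla q||Z|\|_s\le C\|\nabla q\|_{2s}^2+Ch\|q\|_{W^{2-2/s}_s}.
\]
By equicontinuity, each $q(\tau)$ is uniformly close to a member $\hat q$ of a fixed finite set of smooth functions. The inequality $\|\nabla(q-\hat q)\|_{2s}^2\le C\|q-\hat q\|_\infty\|q-\hat q\|_{2,s}$ then gives $\|\nabla q\|_{2s}^2\le\delta\|q\|_{2,s}+C_\delta$.

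Inserting these estimates into \eqref{Fb} and absorbing $\|\nabla\zeta\|_{1,s}$, we arrive at
\[
\|F\|_s\le\delta\|q\|_{2,s}+C_\delta h\big(1+\|q\|_{W^{2-2/s}_s}\big).
\]
Now (L1) yields $\|q\|_{\mathcal Y_\tau}^s\le C+C\int_0^\tau h^s\|q\|^s_{\mathcal Y_{\tau'}}d\tau'$, and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}(2)]
Since $\nabla v\in L^1(0,T;L^\infty)$, the map $(x,t)\mapsto(Y(x,t),t)$ extends to a homeomorphism of $\overline{Q_T}$. For almost every $\tau$, $\divv v(\cdot,\tau)$ is continuous on $\overline\Omega$. By dominated convergence the right-hand side of \eqref{char} is continuous on $\overline{Q_T}$, so $\varrho$ is uniformly continuous. Proposition \ref{apriori} now bounds $|u(t)|_\cU$ on $[0,T[$, and part (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOCAL}(3)]
For some $\gamma>0$, a bound in $\mathcal X_t$ for a solution bounds $(\varrho,q)$ in $C^{2\gamma}(\overline{Q_t})$, uniformly for $t\le T$. Consider the continuous function
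\[
D(t)=\|(\varrho-\bar\varrho,q-\bar q)\|_{C^\gamma(\overline{Q_t})}+\sup_{[0,t]}\|(q-\bar q,v-\bar v)\|_{1,s}+\int_0^t\|\nabla(v-\bar v)\|_\infty .
\]
Let $2\delta_0$ be the distance of the range of $\bar\varrho$ from $\partial I$. As long as $D(t)\le\delta_0$, all quantities in Proposition \ref{apriori} are bounded; for $p$ we use the last statement of Lemma \ref{zeta}. So $\|u\|_{\mathcal X_t}\le C$. Lemma \ref{stab} and interpolation then give $D(t)\le C\eps^\vartheta$ with some $\vartheta>0$. Interpolation also gives $D(0)\le C\eps^\vartheta$. For small $\eps$, $D$ therefore never reaches $\delta_0$, and $T^*>T$ by part (1).
\end{proof}

\section{Separation from the thresholds}\label{sec:thresh}

\subsection{The case $s\ge4$}

Assume \eqref{statenorm}. Then $(q,v)$ is bounded in $W^{2-2/s}_s$, and $\varrho$ is bounded in $W^{1,s}$ by (L2). By Theorem \ref{LOCAL}(1), it suffices to show that $\varrho$ stays away from $\partial I$. We treat $m=\varrho_{\max}-\varrho$; the argument for $\varrho-\varrho_{\min}$ is the same.

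By \eqref{E1}, \eqref{E3} and \eqref{degen},
\begin{equation}\label{meq}
\partial_tm+\divv(mv)=\divv(g(m,q)\cdot Z),\qquad g=\varrho_{\max}(A,d),\qquad|g|+|g_q|\le Cm .
\end{equation}
Equation \eqref{E4} shows that $\nabla P\in L^s(Q_T)$, so \eqref{degen} gives $\nabla\ln m\in L^s(Q_T)$. Moreover,
\[
\Xi:=|\nabla v|+|\nabla Z|+|\nabla q||Z|\in L^s(Q_T),
\]
because $\nabla q\in L^\infty(0,T;L^s)$ and $Z\in L^s(0,T;L^\infty)$. For large $n$ put
\[
\delta_n=2^{-n},\quad\Omega_n(t)=\{x:m(x,t)<\delta_n\},\quad Q^n=\{(x,t):m<\delta_n\},\quad y_n=\sup_{t<T}|\Omega_n(t)| .
\]
Since $m>0$ in $Q_T$, we have $|Q^n|\to0$.

\textbf{Step 1}: Growth of the sublevel sets. Choose $\varphi\in C^2$ with $0\le\varphi\le1$, $\varphi=1$ below $\delta_{n+1}$, $\varphi=0$ above $\delta_n$, and $|\varphi^{(i)}|\le C\delta_n^{-i}$ for $i=1,2$. Define
\[
H(m,q)=\int_{\delta_n}^m\varphi''(\xi)g(\xi,q)\,d\xi .
\]
Then $H=0$ for $m\ge\delta_n$, and $|H|+|H_q|\le C$ uniformly in $n$. Multiply \eqref{meq} by $\varphi'(m)$ and use $\varphi''g\,\nabla m=\nabla H-H_q\nabla q$. Since $\nu\cdot Z=0$, two integrations by parts give
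\[
\frac d{dt}\int_\Omega\varphi(m)=\int_\Omega\big((\varphi-m\varphi')\divv v+H\cdot\divv Z+H_q\nabla q:Z\big)\le C\int_{\Omega_n(t)}\Xi .
\]
For large $n$, $\varphi(m)$ vanishes at $t=0$. Therefore
\begin{equation}\label{DG1}
y_{n+1}\le C|Q^n|^{1-1/s}.
\end{equation}

\textbf{Step 2}: The time spent at low levels. The mean of $m$ is a positive constant, so $\Omega_n(t)\ne\Omega$ for large $n$. Since $\Omega$ is Lipschitz, every point then lies within distance $Cy_n^{1/3}$ of a zero of $(\ln(\delta_n/m))_+$. If $\Omega_{n+1}(t)\ne\emptyset$, this function exceeds $\ln2$ somewhere, and Morrey's inequality gives
\[
1\le Cy_n^{(s-3)/3}\int_{\Omega_n(t)}|\nabla\ln m|^s .
\]
Multiply by $|\Omega_{n+1}(t)|\le y_n$ and integrate in time:
\begin{equation}\label{DG2}
|Q^{n+1}|\le Cy_n^{s/3}\int_{Q^n}|\nabla\ln m|^s .
\end{equation}

\textbf{Step 3}: Conclusion. By \eqref{DG1} and \eqref{DG2},
\[
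y_{n+2}\le\eps_ny_n^{(s-1)/3}\qquad\text{with }\eps_n\to0 .
\]
For $s\ge4$ the exponent is at least one, so $y_n$ decays faster than every geometric sequence.

On the other hand, $m(\cdot,t)$ is uniformly H\"older continuous with exponent $1-3/s$. If $\inf m=0$, then for every $n$ we have $m<\delta_{n+1}$ at some point, and hence $y_n\ge c\,\delta_n^{3s/(s-3)}$. This is a contradiction, which proves the first part of Theorem \ref{THRESH}.

\subsection{Optimality}

Let $N=2$, $\bar V_1<\bar V_2$ and $0\in\Omega$. Then $\rho_2$ is a constant multiple of $m=\varrho_{\max}-\varrho$. We have $P=(\partial_1k-\partial_2k)/(\bar V_2-\bar V_1)$, so $|P'|\le C/m$ near $\varrho_{\max}$.

Choose a radial cut-off $\chi\in C_c^\infty$, supported in a ball inside $\Omega$ and equal to $1$ near $0$. Choose a smooth radial $\psi$ with $\psi=|x|^{2n}$ near $0$ and $0<\psi<\varrho_{\max}-\varrho_{\min}$ on $\overline\Omega\setminus\{0\}$. For $\kappa\in\{1,2\}$ and small $T$, put
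\[
\varrho=\varrho_{\max}-\psi-\tfrac13(T-t)^\kappa\divv(\chi x),\qquad\varrho v=-\tfrac\kappa3(T-t)^{\kappa-1}\chi x .
\]
These functions are smooth on $\overline{Q_T}$ and satisfy \eqref{E1}. Near $x=0$ we have $m=|x|^{2n}+(T-t)^\kappa$, and $\varrho\in I$ except at $(0,T)$.

The field $v/d(\varrho)$ is radial with compact support, so it is a gradient $\nabla\zeta$. Define $b^1=b^2=\varrho^{-1}(\varrho\dot v-\cL v+\nabla P+\nabla\zeta)$ for $t<T$, and extend it by zero. Then $\cP b=0$, the equations \eqref{E3} and \eqref{E4} hold, and $T^*=T$. It remains to check that $\nabla P$, $\nabla\zeta$ and $\nabla^2\zeta$ are in $L^s$ near $(0,T)$.

In case (1) take $\kappa=2$ and $n=1$, so that $m=h^2$ with $h=|(x,T-t)|$. Here $d/m$ is smooth and positive near $\varrho_{\max}$, so $\nabla\zeta$ is a smooth multiple of $(T-t)x/h^2$. Thus $|\nabla P|+|\nabla\zeta|+|\nabla^2\zeta|\le C/h$, which belongs to $L^s(Q_T)$ for $s<4$.

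In case (2) take $\kappa=1$ and $2n\ge s$. Then $\zeta$ is smooth, and near $x=0$
\[
\int_0^T|\nabla P|^sdt\le C|x|^{(2n-1)s}|x|^{-2n(s-1)}=C|x|^{2n-s}\le C .
\]
This completes the proof of Theorem \ref{THRESH}.

\section{Global well-posedness and stability}\label{sec:global}

In this section we assume \eqref{react} and \eqref{pot}. In particular, $\int_\Omega(\rho(t)-\rho^0)\in W$ for all $t$.

\subsection{Equilibria and decay of the energy}

\begin{lemma}\label{equil}
There is exactly one equilibrium density $\rho^\eq=\nabla f(\phi+c)$ with $\int_\Omega(\rho^0-\rho^\eq)\in W$. It belongs to $W^{2,s}$ and depends continuously on $\int_\Omega\rho^0$.
\end{lemma}

\begin{proof}
The condition says that $c$ is a critical point of $\Psi(c)=\int_\Omega(f(\phi+c)-c\cdot\rho^0)$ on $W^\perp$. On $\R^N$, this function is invariant in the direction $\bar V$ and strictly convex modulo $\bar V$. The mean $\bar\rho$ of $\rho^0$ is a relative interior point of $S$. The definition of $f$ therefore gives $f(c)\ge c\cdot\bar\rho+\delta\dist(c,\R\bar V)-C$, locally uniformly in $\bar\rho$. Since $f$ is Lipschitz, $\Psi$ is coercive modulo $\bar V$. So a minimiser exists, is unique modulo $W^\perp\cap\R\bar V$, and depends continuously on $\bar\rho$. The regularity follows from $\nabla f\in C^2$.
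\end{proof}

In case (R0) we fix $c$ by $\int_\Omega\zeta^\eq=0$. Put $\tilde u=u-u^\eq=(\sigma,y,v)$ and
\[
\tilde\mu=\mu-\mu^\eq=\Pi y+\chi\bar V+\pi1^N,\qquad\pi=\mathscr M(\varrho,q)-\mathscr M(\varrho^\eq,q^\eq).
\]
Then $Z=\nabla(y,\chi)$. Since $\nabla p=\sum_i\rho_i\nabla\mu_i$, the momentum balance becomes
\begin{equation}\label{momrel}
\varrho\dot v-\cL v=-\textstyle\sum_i\rho_i\nabla\tilde\mu_i=-\varrho\nabla\pi-R\cdot\nabla y-\nabla\chi .
\end{equation}
Define the relative energy and the dissipation by
\begin{align*}
E&=\int_\Omega\big(\tfrac12\varrho|v|^2+k(\rho)-k(\rho^\eq)-\nabla_\rho k(\rho^\eq)\cdot(\rho-\rho^\eq)\big),\\
D&=\int_\Omega\big(\mathbb S:\nabla v+M\nabla\tilde\mu:\nabla\tilde\mu-\mu\cdot r\big)\ge c\|v\|_{1,2}^2 .
\end{align*}
Test \eqref{mass} with $\tilde\mu$ and \eqref{momrel} with $v$. Using $\bar V\cdot\partial_t\rho=0$ and $\mu^\eq\cdot r=0$, we find $E'=-D$.

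Let $\mathscr B$ be the Bogovskii operator, a bounded right inverse of $\divv$ from the functions of mean zero in $L^2$ to $W^{1,2}_0$ \cite[Section III.3]{Gal}. Since $1^N\in W^\perp$, $\sigma$ has mean zero, and we may put $\mathcal I=\int_\Omega v\cdot\mathscr B\sigma$.

\begin{lemma}\label{energy}
On every time interval $[t_1,t_2]$ on which $|u|_\cU\le\Lambda$, the energy $E$ is comparable to $\|\tilde u\|_2^2$, and
\begin{equation}\label{lyap}
cE\le\mathcal I'+CD,\qquad\|\tilde u(t)\|_2\le Ce^{-\omega_1(t-t_1)}\|\tilde u(t_1)\|_2 .
\end{equation}
The positive constants $c,C,\omega_1$ do not depend on the interval.
\end{lemma}

\begin{proof}
The densities lie in a compact convex subset of $S$, on which $k$ is uniformly convex. This gives the comparison, and also $c\|\rho-\rho^\eq\|_2^2\le\int\tilde\mu\cdot(\rho-\rho^\eq)$. By Lemma \ref{zeta} the numbers $\gamma^j\cdot\mu=\gamma^j\cdot\tilde\mu$ are bounded. With $\cP_W$ the orthogonal projection onto $W$, it follows that
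\[
D\ge c\big(\|v\|_{1,2}^2+\|\nabla(y,\chi)\|_2^2+\|\cP_W\tilde\mu\|_2^2\big).
\]
Let $\langle\cdot\rangle$ denote the mean value. Since $\bar V\cdot(\rho-\rho^\eq)=0$ and $\int(\rho-\rho^\eq)\in W$,
\begin{align*}
\int\tilde\mu\cdot(\rho-\rho^\eq)&=\int\pi\sigma+\int\Pi(y-\langle y\rangle)\cdot(\rho-\rho^\eq)+\cP_W\langle\tilde\mu\rangle\cdot\int(\rho-\rho^\eq)\\
&\le\int\pi\sigma+CD^{1/2}E^{1/2}.
\end{align*}
Next test \eqref{momrel} with $\varrho^{-1}\mathscr B\sigma$. The $W^{1,2}_0$ norm of this function is at most $C(1+\|\nabla\varrho\|_3)\|\sigma\|_2$. Moreover, $\|\mathscr B\partial_t\sigma\|_2\le C\|\divv(\varrho v)\|_2\le C\|v\|_{1,2}$. Hence
\[
\int\pi\sigma\le\mathcal I'+CD+CD^{1/2}E^{1/2},
\]
and the first inequality in \eqref{lyap} follows. Finally, $|\mathcal I|\le CE$. For small $\delta$, the quantity $E-\delta\mathcal I$ is therefore comparable to $E$ and satisfies $(E-\delta\mathcal I)'\le-c\delta E$.
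\end{proof}

\subsection{Damping of the density}

The density is not regularised by the flow, but its gradient is damped. The mean value term in the next lemma serves only to remove the kernel.

\begin{lemma}\label{damp}
Let $(\alpha,\hat\varrho)$ range over a compact set of pairs of positive functions in $W^{1,s}(\Omega)$. There are $\omega_0,C_0>0$ such that, for $0\le\omega\le\omega_0$ and all $T$, the solutions of
\[
\partial_t\theta+\alpha\Big(\divv w+\int_\Omega\theta\Big)=g_1,\qquad\hat\varrho\,\partial_tw-\cL w+\nabla\theta=g_2,\qquad w|_{\partial\Omega}=0
\]
satisfy
\begin{multline*}
\|e^{\omega t}\theta\|_{W^{1,s}(0,T;W^{1,s})}+\|e^{\omega t}w\|_{W^{2,1}_s(Q_T)}\\
\le C_0\big(\|\theta(0)\|_{1,s}+\|w(0)\|_{W^{2-2/s}_s}+\|e^{\omega t}g_1\|_{W^{1,0}_s(Q_T)}+\|e^{\omega t}g_2\|_{L^s(Q_T)}\big).
\end{multline*}
\end{lemma}

\begin{proof}
Divide the second equation by $\hat\varrho$, and write the left-hand side as $\partial_t+\mathcal A$. The operator $\mathcal A$ acts in $X_0=W^{1,s}\times L^s$ with domain $X_1=W^{1,s}\times(W^{2,s}\cap W^{1,s}_0)$.

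The terms $\nabla\theta/\hat\varrho$ and $\alpha\int\theta$ are bounded operators on $X_0$, and without them the system is triangular. By (L1), $\mathcal A$ has maximal $L^s$ regularity on finite intervals. By Dore's theorems \cite{Dor}, $-\mathcal A$ then generates an analytic semigroup, and maximal regularity holds on $]0,\infty[$ provided that $z+\mathcal A$ is invertible for $\operatorname{Re}z\ge0$. Maximal regularity on $]0,\infty[$ is stable under small perturbations in the operator norm from $X_1$ to $X_0$. This will give the weight and the uniformity, so it remains to prove invertibility.

Let $(z+\mathcal A)(\theta,w)=0$. Testing with the complex conjugate of $(\theta/\alpha,\hat\varrho w)$ and taking real parts gives
\[
\operatorname{Re}z\int\Big(\frac{|\theta|^2}\alpha+\hat\varrho|w|^2\Big)+\Big|\int\theta\Big|^2+\eta\|\nabla w\|_2^2+(\eta+\lambda)\|\divv w\|_2^2=0 .
\]
So $w=0$ and $\int\theta=0$. The second equation then gives $\theta=0$.

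Next we claim that
\begin{equation}\label{semi}
\|(\theta,w)\|_{X_1}\le C_z\big(\|(z+\mathcal A)(\theta,w)\|_{X_0}+\|\theta\|_s+\|w\|_{1,s}\big).
\end{equation}
For $z=0$, the first equation controls $\divv w$ in $W^{1,s}$. So \eqref{semi} follows from the Stokes estimate $\|w\|_{2,s}+\|\nabla\theta\|_s\le C(\|\eta\Delta w-\nabla\theta\|_s+\|\divv w\|_{1,s})$ \cite[Section IV.6]{Gal}.

For $z\ne0$, eliminate $\theta$ with the first equation. This leaves a Dirichlet problem with principal part $-\eta\Delta w-(\eta+\lambda+\alpha/z)\nabla\divv w$. It is strongly elliptic with continuous coefficients, since $\operatorname{Re}(1/z)\ge0$. The term $z^{-1}\nabla\alpha\divv w$ is absorbed by \eqref{GN}. Hence \eqref{semi} follows from the $W^{2,s}$ estimate of \cite{ADN}.

By \eqref{semi}, compactness and injectivity, $z+\mathcal A:X_1\to X_0$ is bounded below whenever $\operatorname{Re}z\ge0$. It is invertible for large real $z$, and so on the whole half-plane by the method of continuity.
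\end{proof}

\subsection{Proof of Theorem \ref{GLOBAL}(1)}

The bound $|u_0|_\cU\le\Lambda$ confines $u^\eq$ to a compact set, by Lemma \ref{equil}. Let $\|\tilde u(0)\|_X\le\Lambda_0$ and $\dist(\varrho^\eq(\overline\Omega),\partial I)\ge2\delta_0$, with constants that depend only on $\Lambda$. For $0<\omega\le\omega_0$ put
\[
\mathcal N(T)=\sup_{t\le T}e^{\omega t}\|\tilde u\|_X+\|e^{\omega t}\sigma\|_{W^{1,0}_s(Q_T)}+\|e^{\omega t}(y,v)\|_{W^{2,1}_s(Q_T)} .
\]
Suppose that, for some $T<T^*$,
\begin{equation}\label{boot}
\mathcal N(T)\le\Lambda_1,\qquad\|\sigma\|_{L^\infty(Q_T)}\le\delta_0 .
\end{equation}
Below, $C_0\ge1$ depends only on $\Lambda$, whereas $C$ may also depend on $\Lambda_1$. Lemma \ref{energy} applies on $[0,T]$ with a rate $\omega_1$ determined by $\Lambda$ and $\Lambda_1$. We fix $\omega=\min(\omega_0,\omega_1/2)$.

\textbf{Step 1}: Small quantities. Interpolating between \eqref{lyap} and \eqref{boot} gives, for some $\vartheta>0$,
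\begin{equation}\label{small}
\|(\sigma,y)\|_{L^\infty(Q_T)}+\int_0^T\|v\|_{1,\infty}\le C\eps^\vartheta,\qquad\int_0^T\|v\|_{2,s}\le C .
\end{equation}
Differentiating $\partial_tY=v(Y,t)$ twice, we deduce $\|Y-\mathrm{id}\|_{1,\infty}\le C\eps^\vartheta$ and $\|\nabla^2Y\|_s\le C$. Functions in $W^{1,s}$ are H\"older continuous. After decreasing $\vartheta$, it follows that each coefficient evaluated at $(\varrho,q)$ or at $(\varrho,q)\circ Y$ differs uniformly from its equilibrium value by at most $C\eps^\vartheta$.

\textbf{Step 2}: Terms of lower order. Put $H=\|\sigma\|_{1,s}+\|(y,v)\|_{2,s}$. Equation \eqref{E3} reads
\[
-\divv(d\nabla\chi+A\cdot\nabla y-v)=\bar V\cdot r,
\]
and $r$ vanishes at equilibrium. Thus $|r|\le C(|\sigma|+|y|+|\chi|)$, and in case (R1) $\chi\bar V\cdot r\le C(\sigma^2+|y|^2)-c\chi^2$. In case (R0), $\chi$ has mean zero. In both cases, testing with $\chi$ gives $\|\chi\|_{1,2}\le C(\|y\|_{1,2}+\|\tilde u\|_2)$. Then (L3) and interpolation give $\|\chi\|_{2,s}\le CH$. By \eqref{GN}, for every $\delta>0$,
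\begin{equation}\label{lot}
L:=\|\sigma\|_\infty+\|(y,\chi,v)\|_{1,\infty}\le\delta H+C_\delta\|\tilde u\|_2 .
\end{equation}

\textbf{Step 3}: The equation for $y$. Since $b'=\nabla q^\eq$, \eqref{E2p} shows that $\|R_q\partial_ty-K\Delta y\|_s\le CL$. Hence, for any fixed $z_0$,
\begin{equation}\label{yeq}
\|R_q^\eq(\partial_t+z_0)y-K^\eq\Delta y\|_s\le C\eps^\vartheta(\|\partial_ty\|_s+H)+CL .
\end{equation}
By (L1) and \cite{Dor}, we can choose $z_0$, depending only on $\Lambda$, so large that this Neumann problem has maximal regularity on $]0,\infty[$ with the weights $e^{\omega t}$, $\omega\le\omega_0$.

\textbf{Step 4}: The equations for $\sigma$ and $v$. We expand
\[
\nabla\pi=\mathscr M_\varrho\nabla\sigma+\mathscr M_q\nabla y+(\mathscr M_\varrho-\mathscr M_\varrho^\eq)\nabla\varrho^\eq+(\mathscr M_q-\mathscr M_q^\eq)\nabla q^\eq .
\]
Then \eqref{E1} and \eqref{momrel} give
\[
\|\dot\sigma+\varrho\divv v\|_{1,s}=\|v\cdot\nabla\varrho^\eq\|_{1,s}\le CL,\qquad\|\varrho\dot v-\cL v+P_\varrho\nabla\sigma\|_s\le CL .
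\]
Put $w=v\circ Y$ and $\theta=P_\varrho^\eq\,(\sigma\circ Y)$, so that $\partial_tw=\dot v\circ Y$ and $\partial_t\theta=P_\varrho^\eq\,(\dot\sigma\circ Y)$. By the chain rule and Step 1,
\begin{gather*}
|\nabla^2w-(\nabla^2v)\circ Y|\le C\eps^\vartheta|\nabla^2v|\circ Y+\|\nabla v\|_\infty|\nabla^2Y|,\\
\|\varrho^\eq\divv w-(\varrho\divv v)\circ Y\|_{1,s}+\|\nabla\theta-(P_\varrho\nabla\sigma)\circ Y\|_s\le C\eps^\vartheta H+CL .
\end{gather*}
In the second line, a derivative that falls on a coefficient or on $\nabla Y$ produces a function bounded in $L^s$, multiplied by $\|\nabla v\|_\infty$ or $\|\sigma\|_\infty$. Also $|\int\theta|\le CL$. Thus $(\theta,w)$ solves the system of Lemma \ref{damp} with $\alpha=\varrho^\eq P^\eq_\varrho$, $\hat\varrho=\varrho^\eq$ and
\begin{equation}\label{geq}
\|g_1\|_{1,s}+\|g_2\|_s\le C\eps^\vartheta(\|\partial_tv\|_s+H)+CL .
\end{equation}
Conversely, for small $\eps$ we have $\|\sigma\|_{1,s}\le C_0\|\theta\|_{1,s}$ and
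\[
\|v\|_{2,s}+\|\partial_tv\|_s\le C_0(\|w\|_{2,s}+\|\partial_tw\|_s)+CL .
\]

\textbf{Step 5}: Conclusion. Combine \eqref{yeq}, \eqref{geq} and Lemma \ref{damp} with \eqref{lot} and the trace inequality. By \eqref{lyap}, the $L^s(0,T)$ norm of $e^{\omega t}\|\tilde u\|_2$ is at most $C\|\tilde u(0)\|_2$. We obtain
\[
\mathcal N(T)\le C_0\|\tilde u(0)\|_X+C(\eps^\vartheta+\delta)\mathcal N(T)+C_\delta\|\tilde u(0)\|_2 .
\]
Choose $\Lambda_1=4C_0\Lambda_0$, then $\delta$, and then $\eps$. This gives
\[
\mathcal N(T)\le2C_0\|\tilde u(0)\|_X+C\|\tilde u(0)\|_2\le\tfrac34\Lambda_1,
\]
and \eqref{small} gives $\|\sigma\|_\infty\le\delta_0/2$. Both inequalities in \eqref{boot} hold strictly at $T=0$. By continuity they hold for all $T<T^*$. So $T^*=\infty$ by Theorem \ref{LOCAL}(1), and $\mathcal N(T)\le C\|\tilde u(0)\|_X$ for all $T$. \qed

\subsection{Proof of Theorem \ref{GLOBAL}(2)}

Suppose that $|u(t_n)|_\cU\le\Lambda$ along a sequence $t_n\nearrow T^*$. Then $T^*=\infty$, and $|u|_\cU\le\Lambda'$ on $[t_n,t_n+\tau]$ by Proposition \ref{exist}.

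Since $\int_0^\infty D\le E(0)$, we can choose $t_n^-$ in the first third and $t_n^+$ in the last third of this interval such that $\|v(t_n^\pm)\|_2\to0$. Then $\mathcal I(t_n^\pm)\to0$. Integrating the first inequality in \eqref{lyap} gives $\int_{t_n^-}^{t_n^+}E\to0$. As $E$ is nonincreasing, it tends to zero, and so $\|\tilde u(t_n)\|_2\to0$. For large $n$, part (1) applies to the initial value $u(t_n)$, whose equilibrium is again $u^\eq$. \qed

\section{Breakdown of an unforced flow}\label{sec:blow}

We start from a pressure law that is smooth across $\varrho_{\max}$ and a solution that reaches this value. We then add small steps to the pressure, closer and closer to $\varrho_{\max}$. Their heights have infinite sum, but after each step the solution still reaches $\varrho_{\max}$.

\subsection{Radial flows}

Let $N=2$, $M=M_0$, $r=0$ and $b=0$, so that $d$ is a positive constant. Every $P\in C^\infty(I)$ with $P'>0$ and $P(I)=\R$ comes from an admissible free energy. To see this, solve $\varrho k_0'-k_0=P$ and put
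\[
k(\rho)=(\bar V\cdot\rho)\,k_0\big(1^N\cdot\rho/\bar V\cdot\rho\big).
\]
Then $k_0''=P'/\varrho>0$, and $\nabla_\rho k=-P\bar V+k_0'1^N$ on $S$. So (c) holds and $p=P+\zeta$.

For a radial field $v$, we satisfy \eqref{E3} by taking $\nabla\zeta=v/d$. Let $y\in[0,1]$ be the Lagrangian mass coordinate in a shell with inner radius $1$. Let $z$ be the radius, $\tau=1/\varrho$, and $U=z\,v\cdot x$. With $\lambda_0=2\eta+\lambda$, and with $P$ now regarded as a function of $\tau$, the equations \eqref{E1} and \eqref{E4} become
\begin{equation}\label{rad}
\begin{gathered}
\tau_t=U_y,\qquad U_t=z^4\Big(\frac{\lambda_0U_y}\tau-P(\tau)\Big)_y+\frac{2U^2}{z^3}-\frac{\tau U}d,\\
z^3=1+3\int_0^y\tau,\qquad U=0\ \text{ for }y=0,1 .
\end{gathered}
\end{equation}
Put $\tau_*=1/\varrho_{\max}$, $\tau^*=1/\varrho_{\min}$ and $m=\tau-\tau_*$. Fix $\alpha\in]0,1[$, and let $\cH^l$ denote the parabolic H\"older space $C^{l,l/2}$.

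Let $P$ be smooth on $]0,\tau^*[$. Consider a solution of \eqref{rad} with $U\in\cH^{3+\alpha}$, $\tau\in\cH^{2+\alpha}$ and $0<\tau<\tau^*$, defined slightly beyond a time $T>0$. We say that it has a \emph{contact of type $(a,h)$} at time $T$ if $m>0$ on $[0,1]\times[0,T]$ except at one point $(y_0,T)$, where $0<y_0<1$ and
\[
m=0,\qquad a=-m_t>0,\qquad h=\tfrac12z^4m_{yy}>0 .
\]

\subsection{Adding one step to the pressure}

Fix a smooth nonincreasing function $\Theta$ with $\Theta=1$ on $]-\infty,\frac12]$ and $\Theta=0$ on $[1,\infty[$.

\begin{lemma}\label{step}
There is $\beta_0\in]0,1]$ such that the set
\[
\mathcal G=\{(a,h):0<a\le2,\ 0<h\le\beta_0a^2/2\}
\]
has the following property. For every compact $\mathcal K\subset\mathcal G$ there is $\eps\in]0,\frac18]$ such that, whenever a solution for some $P$ has a contact of type $(a,h)\in\mathcal K$ at time $T$, then for all sufficiently small $\delta$ there is a solution for $P+\eps\Theta(m/\delta)$, with the same initial data, that has a contact at a time $T+O(\delta)$. Its type $(\tilde a,\tilde h)$ lies in $\mathcal G$, and
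\[
\tilde a\ge(1-4\eps)a,\qquad\tilde h\ge(1-4\eps)h .
\]
\end{lemma}

The smallness of $\delta$ may depend on $P$ and on the solution, but $\eps$ does not.

\begin{proof}
\textbf{Step 1}: Rescaling. Put $z_0=z(y_0,T)$ and
\[
y=y_0+\sqrt\delta z_0^2\xi,\qquad t=T+\delta t',\qquad-3/a\le t'\le1/a,\qquad m^\delta=m/\delta .
\]
We have $m(y,T)\ge c|y-y_0|^2$, and $m_t$ is bounded. So the sets $\{m^\delta\le3\}$ are bounded uniformly in $\delta$. By Taylor's formula,
\[
m^\delta\to m_0:=h\xi^2-at'\qquad\text{in $\cH^{2+\alpha}$ on bounded sets.}
\]
For small $\delta$ we also have $m>2\delta$ for $t\le T-5\delta/(2a)$.

We seek the new solution in the form
\[
U+\sqrt\delta z_0^2w,\qquad\tau+\delta\sigma,\qquad\sigma=\int^{t'}w_\xi,
\]
where $w$ vanishes at the end points of the $\xi$ interval and for $t'\le-5/(2a)$. Subtract the two momentum equations and multiply by $\sqrt\delta/z_0^2$:
\begin{equation}\label{resc}
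w_{t'}-\frac{\lambda_0z^4}{\tau z_0^4}w_{\xi\xi}=-\eps\frac{z^4}{z_0^4}\partial_\xi\Theta(m^\delta+\sigma)+\sqrt\delta\,\mathcal R_\delta(w).
\end{equation}
Here $z$ and $\tau$ belong to the old solution. The increments of $z^3,\tau,\tau_y,U,U_y$ are constant multiples of $\delta^{3/2}\int^{t'}w$, $\delta\sigma$, $\sqrt\delta\sigma_\xi$, $\sqrt\delta w$, $w_\xi$, respectively. The other terms of \eqref{rad} are smooth in these five variables, and the coefficient of $U_{yy}$ depends only on $z$ and $\tau$. Hence $\mathcal R_\delta$ is bounded and Lipschitz from the unit ball of $\cH^{3+\alpha}$ to $\cH^{1+\alpha}$, uniformly in $\delta$. It vanishes for $t'\le-5/(2a)$.

\textbf{Step 2}: Solving the rescaled problem. Restrict $w$ to a ball of $\cH^{3+\alpha}$ so small that $|\sigma|\le1$. The right-hand side of \eqref{resc} then vanishes near the initial time, so all compatibility conditions hold. The first term on the right is supported in $\{m^\delta\le2\}$. For small $\delta$, its norm and its Lipschitz constant are at most $C(\mathcal K)\eps$.

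The coefficient on the left has upper and lower bounds that depend only on $\lambda_0,\tau_*,\tau^*$, and its H\"older seminorms tend to zero with $\delta$. The Schauder estimate for the Dirichlet problem \cite[Chapter IV, \S5]{LSU} is uniform in the length of the $\xi$ interval, so it holds with a constant $C(\mathcal K)$. If $\eps$ is small in terms of $\mathcal K$, and $\delta$ is then small, the contraction principle solves \eqref{resc}.

As $\delta\to0$, $w$ converges locally in $\cH^{3+\alpha/2}$ to the unique small solution $w^\eps$ of
\[
w_{t'}-\kappa w_{\xi\xi}=-\eps\partial_\xi\Theta(m_0+\sigma),\qquad\xi\in\R,\qquad\kappa=\lambda_0/\tau_* .
\]
The Schauder estimate gives $w^\eps=\eps w^1+O(\eps^2)$ in $\cH^{3+\alpha}$, where
\[
w^1_{t'}-\kappa w^1_{\xi\xi}=-\partial_\xi\Theta(m_0).
\]
Let $\sigma^1=\int^{t'}w^1_\xi$. The function $m^\delta+\sigma$ is positive where $m^\delta>2$. On the remaining bounded region it is close to $m_0$, hence strictly convex in $\xi$ and strictly decreasing in $t'$. So it has a unique first zero, at distance $O(\eps)$ from the origin. The new solution thus has a contact, and
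\begin{equation}\label{jets}
\lim_{\delta\to0}\tilde a=a-\eps\sigma^1_{t'}(0,0)+o(\eps),\qquad\lim_{\delta\to0}\tilde h=h+\tfrac\eps2\sigma^1_{\xi\xi}(0,0)+o(\eps),
\end{equation}
uniformly on $\mathcal K$.

\textbf{Step 3}: The linear response. Put $\beta=h/a$ and
\[
g=\partial_\xi^2\Theta(m_0)=2h\Theta'(m_0)+4h^2\xi^2\Theta''(m_0).
\]
Let $\mathbb E$ denote the average over a centred Gaussian variable $\mathsf Z$ of variance $2\kappa$. We have $m_0(\sqrt t\,\mathsf Z,-t)=t(a+h\mathsf Z^2)$, $\int_0^\infty\Theta'=-1$ and $\int_0^\infty x\Theta''(x)\,dx=1$. Duhamel's formula therefore gives
\[
\sigma^1_{t'}(0,0)=-\int_0^\infty\mathbb E\,g(\sqrt t\,\mathsf Z,-t)\,dt=2\beta\,\mathbb E\frac{1-\beta\mathsf Z^2}{(1+\beta\mathsf Z^2)^2}=2\beta-12\kappa\beta^2+O(\beta^3).
\]
Differentiate the equation for $w^1$ in $\xi$ and integrate in time:
\[
\sigma^1_{t'}(0,0)-\kappa\sigma^1_{\xi\xi}(0,0)=-\int_{-\infty}^0g(0,t')\,dt'=2\beta .
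\]
So $\sigma^1_{\xi\xi}(0,0)=-12\beta^2+O(\beta^3)$. By \eqref{jets}, the first-order changes of $a$, $h$ and $\ln(h/a^2)$ are
\[
-2\beta(1+O(\beta))\eps,\qquad-6\beta^2(1+O(\beta))\eps,\qquad-\frac{2\beta}a(1+O(\beta))\eps .
\]
On $\mathcal G$ we have $\beta\le\beta_0a/2\le\beta_0$. Choose $\beta_0$ small, then $\eps$ small in terms of $\mathcal K$, and then $\delta$ small. Both $a$ and $h/a^2$ then decrease, so $(\tilde a,\tilde h)\in\mathcal G$. Moreover, $\tilde a\ge a-3\beta\eps\ge(1-4\eps)a$ and $\tilde h\ge h-7\beta^2\eps\ge(1-4\eps)h$.
\end{proof}

\subsection{Proof of Theorem \ref{BLOW}}

Let $P_0$ be smooth on $]0,\tau^*[$, with $P_0'<0$ and $P_0\to-\infty$ at $\tau^*$. Choose $U_0\in C_c^\infty(0,1)$ with $U_0'(\frac12)=-1$. Choose a smooth $\psi$, constant near the end points, with $0\le\psi<(\tau^*-\tau_*)/2$, which vanishes only at $\frac12$ and has $\psi''(\frac12)>0$ small. Take the initial data $U_0$ and $m=\delta_*+\psi$. They satisfy the compatibility conditions.

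The Schauder estimate and the contraction principle solve \eqref{rad} for $P_0$ in the class above, on a short interval and with norms that do not depend on the small number $\delta_*$. For small $\delta_*$, this solution has a contact at a time $T_0\approx\delta_*$, with $a_0\approx1$ and $h_0\approx\frac12z^4\psi''(\frac12)$. As $z^3\le1+3\tau^*$, we may arrange that $(a_0,h_0)\in\mathcal G$. We fix these data. They determine the shell $\Omega$.

Let $\mathcal K_i=\mathcal G\cap\{a,h\ge1/i\}$. Given a solution for $P_n$ with a contact of type $(a_n,h_n)\in\mathcal G$ at time $T_n$, let $\eps_n$ be the number from Lemma \ref{step} for the first $\mathcal K_i$ that contains $(a_n,h_n)$. Put
\[
P_{n+1}=P_n+\eps_n\Theta(m/\delta_n),
\]
with $\delta_n$ so small that the lemma applies, $T_{n+1}\le T_n+2^{-n}$, $\delta_0<\delta_*$ and $\delta_n\le\delta_{n-1}/2$.

We claim that $\sum\eps_n=\infty$. Otherwise the lower bounds in Lemma \ref{step} would keep $(a_n,h_n)$ in one set $\mathcal K_i$. Then $\eps_n$ would take only finitely many positive values, a contradiction.

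The limit $P=\lim P_n$ is a locally finite sum on $]\tau_*,\tau^*[$. It is smooth, has negative derivative, and tends to $+\infty$ at $\tau_*$ and to $-\infty$ at $\tau^*$. So it comes from a function $k$ satisfying (c).

We have $P=P_n$ where $m\ge\delta_n$. Let $t_n<T_n$ be the first time at which $\min m=\delta_n$ for the $n$-th solution. On $[0,t_n]$, that solution is a strong solution for the free energy $k$. By uniqueness it is a restriction of the maximal solution. Along the bounded sequence $t_n$, the maximal solution thus satisfies $\max\varrho(\cdot,t_n)\to\varrho_{\max}$. Therefore $T^*\le\sup_nt_n<\infty$. \qed

\end{document}
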